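\documentclass[11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\AP}{\mathbb{AP}}
\newcommand{\mc}{\mathcal}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\vnten}{\overline\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wap}{\operatorname{wap}}
\newcommand{\cwap}{\operatorname{cwap}}
\newcommand{\sap}{{\operatorname{SAP}}}

\begin{document}

\title{A Ryll-Nardzewski theorem for quantum groups}
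\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We call an element of a locally compact quantum group ``completely weakly almost
periodic'' if it satisfies Grothendieck's double limit condition when the two
variables are allowed to be entangled. For a locally compact group these are
exactly the weakly almost periodic functions, and in general they include the
Eberlein algebra. We show that they carry a unique invariant mean for every
discrete quantum group, every Kac algebra whose von Neumann algebra is finite, and
the quantum double of every compact quantum group. No amenability is assumed. It
follows that the Ryll-Nardzewski fixed point theorem holds for all completely
bounded representations of discrete quantum groups on non-commutative $L^p$
spaces, $1<p<\infty$. We also construct a functorial $C^*$-algebraic
compactification which extends the classical weakly almost periodic one. For the
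Kac algebras above it has a tracial invariant mean, and it decomposes over the
quantum Bohr compactification.
\end{abstract}

\section{Introduction}

A bounded continuous function $f$ on a locally compact group $G$ is weakly almost
periodic when the two iterated limits of $f(s_it_j)$ agree whenever they exist.
The central fact about the $C^*$-algebra $\wap(G)$ of such functions is that it
has a unique invariant mean, whether or not $G$ is amenable. This is a form of the
Ryll-Nardzewski fixed point theorem, \cite{rn}. It leads to the mean ergodic
theorem for bounded representations on reflexive spaces, and to the splitting of
$\wap(G)$ into almost periodic functions and null functions; see \cite{bjm}.

For a locally compact quantum group $\G$, Das and Daws, \cite{dd}, constructed the
part of this theory which comes from unitary corepresentations: an Eberlein
algebra $\mc E(\G)$ with an invariant mean and, for Kac algebras, a decomposition
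over the Bohr compactification. Their longer-term aim was a theory of weak almost
periodicity. Daws, \cite{daws}, then proposed a notion of separate continuity, and
asked whether means and decompositions extend beyond $\mc E(\G)$.

Means are known to exist when $\G$ is amenable, \cite{runde}, and on the
coefficients of unitary corepresentations, \cite{dd,dsv}. Kuznetsova, \cite{kuz},
treats representations on a reflexive space $V$ which are implemented by a
surjective isometry of $\ell^2(V)$; for groups her spaces are all of $\wap(G)$.
Faal, Ebrahimi Vishki and Khosravi, \cite{fvk}, describe the largest subspace with
a mean abstractly, through a minimal idempotent. For non-amenable quantum groups,
the existence results thus take an isometric structure as a hypothesis. The
strength of the classical theorem is that it needs only compactness.

In this paper we prove a theorem of the classical kind. Ordinary weak compactness
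is not enough, as a short example in Section~\ref{sec:examples} shows. It tests
$\Delta(x)$ only against product states, whereas a ``quantum point'' can cancel
its inverse only if the two are entangled. We therefore impose the double limit
condition on words in variables which have an arbitrary joint state. This defines
a space $\cwap(\G)$ which is functorial, contains $\mc E(\G)$, and equals
$\wap(G)$ for groups. Our main result, Theorem~\ref{thm:mean}, is that $\cwap(\G)$
has a unique invariant mean if $\G$ is discrete, or is a Kac algebra with
$L^\infty(\G)$ finite. The second class contains all locally compact groups. The
classical theorem is not used in the proof, and so is recovered as a special case.
Quantum doubles, and hence the complex semisimple quantum groups, follow in
Corollary~\ref{cor:double}.

We give two applications. The first can be stated without our definition: every
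completely bounded representation of a discrete quantum group on a non-commutative
$L^p$ space, $1<p<\infty$, has exactly one fixed vector in each closed convex
orbit (Theorem~\ref{thm:os}). The second is a compactification $\mc W(\G)$, equal
to $\wap(G)$ for groups, which has an invariant mean and a decomposition over the
Bohr compactification whenever $\G$ is Kac and $L^\infty(\G)$ is finite
(Theorem~\ref{thm:decomp}). Our method does not reach every locally compact
quantum group, and we do not know how $\cwap(\G)$ compares with the spaces of
\cite{kuz}.

Two of our tools have classical ancestors. That double limit conditions survive
randomisation is an idea of Krivine and Maurey, \cite{km}, and of Ben Yaacov and
Keisler, \cite{bk}. It is folklore that fixed point theorems of this type can be
proved by running a random walk.

The paper is arranged as follows. After fixing notation, we define $\cwap(\G)$ in
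Section~\ref{sec:cwap}, and construct the mean in Section~\ref{sec:means}.
Section~\ref{sec:fixed} contains the fixed point theorems. The compactification is
built in Section~\ref{sec:cmpts} and decomposed in Section~\ref{sec:decomp}. We
finish with examples.

\section{Notation and setting}\label{sec:note}

Inner products are linear in the first variable, and
$\omega_{\xi,\eta}(T)=(T\xi|\eta)$. For $C^*$-algebras and operator spaces,
$\otimes$ is the minimal tensor product; see \cite{er,pisier}.

Let $\G$ be a locally compact quantum group, \cite{kv,kvvn}. As in \cite{dd}, we
use the universal algebra $C_0^u(\G)$ of \cite{ku}, with coproduct $\Delta$,
counit $\epsilon$ and unitary antipode $R$. Put $C_b^u(\G)=M(C_0^u(\G))$ and
$M^u(\G)=C_0^u(\G)^*$. The latter is a Banach algebra under convolution $\star$,
with unit $\epsilon$, and $L^1(\G)$ is a closed ideal in it. Functionals and
non-degenerate representations are extended to multipliers without comment. For
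$x\in C_b^u(\G)$ and $\omega\in M^u(\G)$ we write
\[ x\cdot\omega=(\omega\otimes\id)\Delta(x), \qquad
\omega\cdot x=(\id\otimes\omega)\Delta(x). \]
A morphism $\G\to\HH$ is a non-degenerate $*$-homomorphism
$\theta:C_0^u(\HH)\to C_b^u(\G)$ intertwining the coproducts.

We say that $\G$ is a \emph{Kac algebra} if its antipode equals $R$. We write
$\AP(\G)\subseteq\mc E(\G)$ for So{\l}tan's Bohr compactification, \cite{soltan}.
It is the closed span of the entries of those finite-dimensional unitary
corepresentations $(v_{ij})$ for which $(v_{ij}^*)$ is invertible. The associated
compact quantum group is $\G^\sap$.

A bounded function $F:S\times T\to\mathbb C$ is \emph{stable} if
$\lim_i\lim_jF(s_i,t_j)=\lim_j\lim_iF(s_i,t_j)$ for all sequences for which both
sides exist. An array is regarded as a function on $\mathbb N\times\mathbb N$. By
Grothendieck's criterion, \cite{groth}, and the factorisation theorem of
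\cite{dfjp}, $F$ is stable if and only if
\begin{equation}\label{eq:factor} F(s,t)=\ip{\alpha(s)}{\beta(t)} \end{equation}
for some reflexive Banach space $Y$ and bounded maps $\alpha:S\to Y^*$ and
$\beta:T\to Y$. In that case iterated limits along nets, or along ultrafilters,
can also be interchanged. Stable functions form a uniformly closed linear space.

\begin{lemma}\label{lem:random}
Let $F$ be stable and $\Omega$ be a measure space. Let $\sigma_i:\Omega\to S$ and
$\tau_j:\Omega\to T$ be measurable maps with finite ranges, and let $(\eta_i)$ and
$(\zeta_j)$ be bounded in $L^2(\Omega)$. Then the array
$\int_\Omega F(\sigma_i,\tau_j)\,\zeta_j\overline{\eta_i}$ is stable.
\end{lemma}
\begin{proof}
By (\ref{eq:factor}), the array is the pairing of
$\overline{\eta_i}\,\alpha(\sigma_i)\in L^2(\Omega;Y^*)$ with
$\zeta_j\,\beta(\tau_j)\in L^2(\Omega;Y)$, and $L^2(\Omega;Y)$ is reflexive.
\end{proof}

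Let $\wap(\G)$ be the set of $x\in C_b^u(\G)$ for which
$(\omega,\nu)\mapsto\ip{\omega\star\nu}{x}$ is stable on pairs of states. This is
the usual Banach algebraic notion. A closed operator system
$X\subseteq C_b^u(\G)$ is \emph{invariant} if it is an $M^u(\G)$-bimodule. A state
$M$ on such an $X$ is a \emph{left invariant mean} if
$M(x\cdot\omega)=\omega(1)M(x)$ for all $x\in X$ and $\omega\in M^u(\G)$. Right
invariant means are defined using $\omega\cdot x$, and an \emph{invariant mean} is
both left and right invariant.

\begin{lemma}\label{lem:unique}
Left or right invariance need only be checked for $\omega\in L^1(\G)$. If
$X\subseteq\wap(\G)$, then any left invariant mean $M$ on $X$ equals any right
invariant mean $M'$.
\end{lemma}
\begin{proof}
Suppose that $M$ is left invariant under $L^1(\G)$, and fix a state
$\omega\in L^1(\G)$. For $\nu\in M^u(\G)$ we have
$M(x\cdot\nu)=M(x\cdot(\nu\star\omega))=\nu(1)M(x)$. The right-hand case is the
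same.

For the second claim choose nets of states in $M^u(\G)$ with $\omega_a\to M'$ and
$\nu_b\to M$ pointwise on $X$. The two iterated limits of
$\ip{\omega_a\star\nu_b}{x}$ are $M(x)$ and $M'(x)$.
\end{proof}

\section{Complete weak almost periodicity}\label{sec:cwap}

A random element of a group $G$ gives a representation of $C_0(G)$, and two random
elements on the same probability space can be multiplied. We first describe the
quantum form of this, and then impose the double limit condition.

\subsection{Points and words}

A \emph{point} of $\G$ on a Hilbert space $H$ is a non-degenerate representation
$s:C_0^u(\G)\to\mc B(H)$. We often write $x(s)$ for $s(x)$. Points \emph{commute}
if their ranges do.

Let $\mathbb W\in M(C_0^u(\G)\otimes C_0^u(\hh\G))$ be the universal bicharacter.
By \cite[Section~6]{ku}, the map $s\mapsto X_s=(s\otimes\id)(\mathbb W)$ is a
bijection from the points on $H$ to the unitaries
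$X\in M(\mc B_0(H)\otimes C_0^u(\hh\G))$ with
$(\id\otimes\hh\Delta)(X)=X_{13}X_{12}$. An operator $T$ commutes with $s$ if and
only if $T\otimes1$ commutes with $X_s$. If $s$ and $t$ commute then so do
$(X_s)_{12}$ and $(X_t)_{13}$, and hence $X_sX_t$ is again a unitary of this kind.
We define the point $st$ by
\[ X_{st}=X_sX_t. \]
This product has the following properties.
\begin{enumerate}
\item[(P1)] It is associative on pairwise commuting points, has unit $\epsilon$,
and is compatible with restriction to common reducing subspaces. An operator which
commutes with $s$ and $t$ commutes with $st$.
\item[(P2)] If $a\otimes b\mapsto s(a)t(b)$ extends to a representation
$s\times t$ of the minimal tensor product, then $st=(s\times t)\Delta$. This
applies if $s$ and $t$ act on different tensor factors, or if $C_0^u(\G)$ is
nuclear.
\item[(P3)] For a unitary corepresentation $U$, put $U(s)=(s\otimes\id)(U)$. Then
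$U(st)=U(s)U(t)$.
\item[(P4)] For a morphism $\theta$ we have
$(st)\circ\theta=(s\circ\theta)(t\circ\theta)$.
\end{enumerate}
Here (P1) is immediate, and (P2) follows from
$(\Delta\otimes\id)(\mathbb W)=\mathbb W_{13}\mathbb W_{23}$. For (P3), write
$U=(\id\otimes\pi)(\mathbb W)$ with $\pi$ a representation of $C_0^u(\hh\G)$. For
(P4), the dual morphism $\hh\theta$ of \cite{ku,mrw} satisfies
$(\theta\otimes\id)(\mathbb W_\HH)=(\id\otimes\hh\theta)(\mathbb W_\G)$, so that
$X_{s\circ\theta}=(\id\otimes\hh\theta)(X_s)$.

An \emph{alphabet} is a family of pairwise commuting points, called letters. A
\emph{word} is a product, in any order, of finitely many letters with distinct
indices.

\subsection{The non-commutative framework}

\begin{definition}\label{defn:cwap}
A \emph{test} consists of:
\begin{enumerate}
\item a von Neumann algebra $N\subseteq\mc B(H)$ and a unit vector $\psi\in H$;
\item words $s_1,s_2,\dots$ in an alphabet whose letters have ranges in $N'$, and
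words $t_1,t_2,\dots$ in an alphabet whose letters have ranges in $N$;
\item projections $p_i\in N'$ and $q_j\in N$, where $p_i$ commutes with $s_i$ and
$q_j$ commutes with $t_j$.
\end{enumerate}
An element $x\in C_b^u(\G)$ is \emph{completely weakly almost periodic}, written
$x\in\cwap(\G)$, if for every test the array
\[ x_{ij}=\big(p_i\,q_j\,x(s_it_j)\psi\,\big|\,\psi\big) \]
is stable.
\end{definition}

One may think of two parties who share the state $\psi$. Each multiplies together
some of their own variables, and also observes one event. The three operators
$p_i$, $q_j$ and $x(s_it_j)$ commute, so $x\mapsto x_{ij}$ is a positive
functional of norm at most one.

\begin{proposition}\label{prop:basic}
The space $\cwap(\G)$ is an invariant operator system contained in $\wap(\G)$. It
contains the coefficients of every unitary corepresentation, and hence contains
$\mc E(\G)$. If $\theta$ is a morphism $\G\to\HH$ then
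$\theta(\cwap(\HH))\subseteq\cwap(\G)$.
\end{proposition}
\begin{proof}
By the observation above, $\cwap(\G)$ is a closed self-adjoint subspace. If
$x=(\id\otimes\omega_{\xi,\eta})(U)$ then (P3) gives
\[ x_{ij}=\big(U(t_j)(q_j\psi\otimes\xi)\,\big|\,
U(s_i)^*(p_i\psi\otimes\eta)\big), \]
which has the form (\ref{eq:factor}). In particular $1\in\cwap(\G)$.

Let $\omega$ and $\nu$ be states, with GNS representations $r$ on $H_\omega$ and
$r'$ on $H_\nu$. Given a test, form a new one on $H_\omega\otimes H\otimes H_\nu$,
using the algebra $1\otimes N\vnten\mc B(H_\nu)$, the product vector, the same
projections, and the words $rs_i$ and $t_jr'$. By (P2), the array of $x$ for the
new test is the array of $\nu\cdot x\cdot\omega$ for the old one. So $\cwap(\G)$
is invariant.

Given sequences of states $(\omega_i)$ and $(\nu_j)$, take the infinite tensor
product of all their GNS spaces, with words of one letter and $p_i=q_j=1$. Then
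$x_{ij}=\ip{\omega_i\star\nu_j}{x}$, so $\cwap(\G)\subseteq\wap(\G)$.

Finally, by (P4), composing every letter with $\theta$ turns a test for $\G$ into
a test for $\HH$. The array of $x$ for the latter is the array of $\theta(x)$ for
the former.
\end{proof}

\subsection{The commutative case}

\begin{theorem}\label{thm:classical}
For a locally compact group $G$, the space $\cwap(G)$ is the classical algebra of
weakly almost periodic functions.
\end{theorem}
\begin{proof}
Point masses give one inclusion. Conversely, let $f$ be weakly almost periodic in
the classical sense. Then $(g,h)\mapsto f(gh)$ is stable, and $f$ is left and
right uniformly continuous, \cite{bjm}.

Fix a test and $\delta>0$. All the letters have their ranges in one maximal
abelian algebra, which we write as $L^\infty(\Omega)$ acting on $H=L^2(\Omega)$.
The spectral measures $P_i$ of $s_i$ and $Q_j$ of $t_j$ take values in
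$L^\infty(\Omega)$. By regularity and uniform continuity, for each $i$ there are
finitely many disjoint Borel sets $B_{ik}$, and points $g_{ik}\in G$, with
\[ \Big\|\psi-\sum_kP_i(B_{ik})\psi\Big\|\leq\delta,\qquad
|f(gh)-f(g_{ik}h)|\leq\delta\quad(g\in B_{ik},\ h\in G). \]
Choose $C_{jl}$ and $h_{jl}$ likewise for $Q_j$ and the second variable. By (P2),
on the range of $P_i(B_{ik})Q_j(C_{jl})$ the operator $f(s_it_j)$ is within
$2\delta$ of the scalar $f(g_{ik}h_{jl})$. So
$f_{ij}=(f(s_it_j)q_j\psi|p_i\psi)$ is within $2\delta(1+\|f\|)$ of
\[ \sum_{k,l}f(g_{ik}h_{jl})\,
\big(Q_j(C_{jl})q_j\psi\,\big|\,P_i(B_{ik})p_i\psi\big). \]
This array is stable by Lemma~\ref{lem:random}. As $\delta$ was arbitrary,
$(f_{ij})$ is stable.
\end{proof}

\section{Invariant means}\label{sec:means}

So far we have used only the semigroup structure of $\G$. The group structure
enters through the following substitute for the pair $(g^{-1},g)$, where $g$ is a
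random element.

\subsection{Inverse pairs}

\begin{definition}
An \emph{inverse pair} consists of a von Neumann algebra $N\subseteq\mc B(H)$, a
unit vector $\psi\in H$, and points $s$ and $t$ with ranges in $N'$ and $N$
respectively, such that
\[ x(st)\psi=\epsilon(x)\psi\qquad(x\in C_0^u(\G)). \]
For projections $p\in N'$ and $q\in N$ put
\[ \omega_p(x)=(p\,x(t)\psi|\psi),\qquad \omega'_q(x)=(q\,x(s)\psi|\psi). \]
We say that $\G$ has \emph{enough inverses} if the closed linear span of the
functionals $\omega_p$, taken over all inverse pairs, contains $L^1(\G)$, and the
same holds for the functionals $\omega'_q$.
\end{definition}

As $\epsilon$ is a character, the displayed condition is equivalent to
$(x(st)\psi|\psi)=\epsilon(x)$ for all $x$.

\begin{proposition}\label{prop:inverses}
Discrete quantum groups have enough inverses. So do Kac algebras for which
$L^\infty(\G)$ is a finite von Neumann algebra.
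\end{proposition}
\begin{proof}
Let $\G$ be discrete, so that $L^\infty(\G)=\prod_\alpha\mc B(H_\alpha)$. For each
$\alpha$, the solution of the conjugate equations gives a unit vector
$\psi\in H_{\overline\alpha}\otimes H_\alpha$ on which $\Delta(x)$ acts as
$\epsilon(x)$. Its marginals are the faithful states
$\Tr(Q_{\overline\alpha}^{\mp1}\,\cdot\,)/\Tr(Q_{\overline\alpha})$ and
$\Tr(Q_\alpha^{\pm1}\,\cdot\,)/\Tr(Q_\alpha)$, the quantum traces of opposite
signs; see \cite[Sections~1.4 and~2.2]{nt}. Take $N=1\otimes\mc B(H_\alpha)$, with
$s$ and $t$ the representations on the two factors. As $\psi$ has full Schmidt
rank, the $\omega_p$ span $\mc B(H_\alpha)^*$ and the $\omega'_q$ span
$\mc B(H_{\overline\alpha})^*$.

Now let $\G$ be Kac, and let $\tau$ be a normal tracial state on $L^\infty(\G)$.
Let $H$ be its GNS space, with cyclic vector $\psi$, and let $N$ be the algebra of
left multiplications. Suppressing the map $C_b^u(\G)\to L^\infty(\G)$, let $x(t)$
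be left multiplication by $x$, and let $x(s)$ be right multiplication by $R(x)$.

Let $U$ be a unitary corepresentation on a space with orthonormal basis $(e_k)$,
and put
\[ x=(\id\otimes\omega_{\xi,\xi})(U),\qquad
u_k=(\id\otimes\omega_{\xi,e_k})(U),\qquad
v_k=(\id\otimes\omega_{e_k,\xi})(U). \]
As $R$ is the antipode, $R(v_k)=u_k^*$. By (P3),
\[ (x(st)\psi|\psi)=\sum_k(s(v_k)t(u_k)\psi|\psi)=\sum_k\tau(u_ku_k^*)
=\sum_k\tau(u_k^*u_k)=\|\xi\|^2=\epsilon(x). \]
For the regular corepresentation, such $x$ span a dense subspace of $C_0^u(\G)$.
So we have an inverse pair.

The functionals $\omega_p$ and $\omega'_q$ are $\tau(e\,\cdot\,)$ and
$\tau(e\,\cdot\,)\circ R$, for projections $e\in L^\infty(\G)$. If $L^\infty(\G)$
is finite then, as $\tau$ and $e$ vary, each of these families separates the
points of $L^\infty(\G)$. Hence each has dense span in $L^1(\G)$.
\end{proof}

\subsection{Existence of the mean}

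\begin{theorem}\label{thm:mean}
Let $\G$ have enough inverses; for example, let $\G$ be discrete, or a Kac algebra
with $L^\infty(\G)$ finite. Then $\cwap(\G)$ has an invariant mean, and it has no
other left or right invariant mean.
\end{theorem}
\begin{proof}
Fix finitely many inverse pairs. Form their direct sum together with the trivial
pair $s=t=\epsilon$ on $\mathbb C$. Give the trivial pair weight $1/2$ in the
vector $\psi$, and give the others equal weights. The result $(N,H,\psi,s,t)$ is
an inverse pair. Its functionals $\omega_p$ and $\omega'_q$ include non-zero
multiples of those of each summand.

Put $\mu=\omega_1$ and $\nu=\omega'_1$, and write $\mu^n$ and $\nu^n$ for
convolution powers. We have $\mu=(\epsilon+\mu_0)/2$ for some state $\mu_0$, so
\[ \|\mu^{n+1}-\mu^n\|\leq2^{-n-1}\sum_k\Big|\binom n{k-1}-\binom nk\Big|
=2^{-n}\binom n{\lfloor n/2\rfloor}\longrightarrow0, \]
and similarly for $\nu$. Fix a free ultrafilter $\mc U$ on $\mathbb N$, and define
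states on $C_b^u(\G)$ by
\[ E=\lim_{n\to\mc U}\mu^n,\qquad E'=\lim_{n\to\mc U}\nu^n. \]
By the estimate, these limits do not change if $n$ is shifted by a constant.

We now build a test. Take the infinite tensor product $\bigotimes_{k\geq1}(H,\psi)$
with its product vector, and the von Neumann algebra generated by the copies of
$N$. Write a superscript $(k)$ for a copy acting on the $k$th factor. The families
$(s^{(k)})$ and $(t^{(k)})$ are alphabets. Put
\[ s_i=s^{(i)}\cdots s^{(2)}s^{(1)},\qquad t_j=t^{(1)}t^{(2)}\cdots t^{(j)}. \]
By associativity,
\[ s_it_j=s^{(i)}\cdots s^{(2)}\,\big(s^{(1)}t^{(1)}\big)\,t^{(2)}\cdots t^{(j)}. \]
The subspace $\psi\otimes H\otimes H\otimes\cdots$ reduces every factor here, the
bracket counting as one factor. On this subspace the bracket is $\epsilon$, so it
can be deleted. Repeat this $m=\min(i,j)$ times. We find that on
$\psi^{\otimes m}\otimes H\otimes H\otimes\cdots$,
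\begin{equation}\label{eq:cancel}
s_it_j=\begin{cases}t^{(i+1)}\cdots t^{(j)}&(i<j),\\
s^{(i)}\cdots s^{(j+1)}&(i>j).\end{cases}
\end{equation}

Let $x\in\cwap(\G)$, and let $p\in N'$ be a projection. Take $q_j=1$ and
$p_i=p^{(i+1)}$, which commutes with $s_i$. By (\ref{eq:cancel}) and (P2),
\[ x_{ij}=\begin{cases}\ip{\omega_p\star\mu^{j-i-1}}{x}&(i<j),\\
\omega_p(1)\,\ip{\nu^{i-j}}{x}&(i>j).\end{cases} \]
In the second line we used that no letter of $s_it_j$ acts on the factor $i+1$.
Letting $j\to\mc U$ first gives $E(x\cdot\omega_p)$, and letting $i\to\mc U$ first
gives $\omega_p(1)E'(x)$. By stability,
\[ E(x\cdot\omega_p)=\omega_p(1)E'(x). \]
For $p=1$ the left side is $E(x\cdot\mu)=E(x)$. Hence $E=E'$ on $\cwap(\G)$, and
$E$ is left invariant there under every $\omega_p$.

Next let $q\in N$ be a projection, and take $p_i=1$ and $q_j=q^{(j+1)}$. Now
\[ x_{ij}=\begin{cases}\omega'_q(1)\,\ip{\mu^{j-i}}{x}&(i<j),\\
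\ip{\nu^{i-j-1}\star\omega'_q}{x}&(i>j),\end{cases} \]
so $E'(\omega'_q\cdot x)=\omega'_q(1)E(x)$. As $\omega'_q\cdot x\in\cwap(\G)$, it
follows that $E$ is right invariant under every $\omega'_q$.

Finally, choose a set of inverse pairs which witnesses that $\G$ has enough
inverses. Take a weak$^*$-cluster point of the states $E$ belonging to its finite
subsets. On $\cwap(\G)$ this state is left and right invariant under $L^1(\G)$.
Lemma~\ref{lem:unique} completes the proof.
\end{proof}

\begin{remark}\label{rem:trace}
Let $\G$ be Kac with $L^\infty(\G)$ finite, and use the pairs of
Proposition~\ref{prop:inverses}. Then every $\mu^n$ is tracial. So the mean
extends to a state on $C_b^u(\G)$ which is a weak$^*$-limit of tracial states in
$M^u(\G)$.
\end{remark}

\subsection{Quantum doubles}

Let $\K$ be a compact quantum group with Haar state $h$, and let $\G$ be its
quantum double, \cite{pw,dfy}. For $\K=SU_q(n)$ this is $SL_q(n,\mathbb C)$. Both
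$\K$ and its discrete dual $\Gamma$ are closed quantum subgroups of $\G$, and we
regard their functionals as members of $M^u(\G)$. We use two standard facts.

First, the products of elements of $L^1(\Gamma)$ with elements of $L^1(\K)$ span a
dense subspace of $L^1(\G)$. Second, the quantum traces $\varphi_\alpha$ of one of
the two signs satisfy
\begin{equation}\label{eq:double}
h\star\varphi_\alpha\star h=\varphi_\alpha\star h.
\end{equation}
Indeed, $\K$ acts on $L^\infty(\G/\K)\cong L^\infty(\Gamma)$ by the adjoint
action, and (\ref{eq:double}) is the invariance of the quantum trace under this
action, \cite{izumi}. Which sign occurs depends on conventions, and does not
matter below.

\begin{corollary}\label{cor:double}
If $\G$ is the quantum double of a compact quantum group, then $\cwap(\G)$ has a
unique invariant mean.
\end{corollary}
\begin{proof}
The states $\lambda\in L^1(\Gamma)$ with $h\star\lambda\star h=\lambda\star h$
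form a convex semigroup. Run the proof of Theorem~\ref{thm:mean} for $\Gamma$,
with the pairs of Proposition~\ref{prop:inverses}. Then $\mu$ and $\nu$ are convex
combinations of quantum traces of opposite signs, so one of them lies in this
semigroup. As $E=E'$, the mean on $\cwap(\Gamma)$ is the pointwise limit of a net
$(\lambda_a)$ from the semigroup.

By Proposition~\ref{prop:basic}, $M(x)=\lim_a\ip{\lambda_a}{h\cdot x}$ defines a
state on $\cwap(\G)$ which is left invariant under $L^1(\Gamma)$. Also
$M(x\cdot h)=M(x)$. For $\omega\in L^1(\K)$ we therefore have
\[ M(x\cdot\omega)=M(x\cdot(\omega\star h))=\omega(1)M(x). \]
So $M$ is left invariant under $L^1(\G)$.

Applying the unitary antipode to (\ref{eq:double}) gives the mirror identity for
the other sign. The same argument then gives a right invariant mean. Now use
Lemma~\ref{lem:unique}.
\end{proof}

\section{Fixed points}\label{sec:fixed}

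A \emph{representation} of $\G$ on a Banach space $X$ is a bounded unital
homomorphism $\pi:M^u(\G)\to\mc B(X)$ whose coefficients $x_{f,v}$, defined by
\[ \ip{\omega}{x_{f,v}}=\ip{f}{\pi(\omega)v}\qquad(f\in X^*,\ v\in X), \]
lie in $C_b^u(\G)$. For discrete $\G$ this last condition is automatic. A vector
$w$ is \emph{fixed} if $\pi(\omega)w=\omega(1)w$ for all $\omega$. The
\emph{closed orbit} of $v$ is the closure of the convex set
$\{\pi(\omega)v:\omega\text{ a state}\}$.

\begin{theorem}\label{thm:fixed}
Let $\G$ be as in Theorem~\ref{thm:mean} or Corollary~\ref{cor:double}, with mean
$M$. Suppose that the closed orbit of $v$ is weakly compact, and that
$x_{f,v}\in\cwap(\G)$ for all $f\in X^*$. Then the closed orbit contains exactly
one fixed vector $w$, and $\ip fw=M(x_{f,v})$.
\end{theorem}
\begin{proof}
Choose states $\omega_a\to M$, and let $w$ be a weak cluster point of
$(\pi(\omega_a)v)$. Then $\ip fw=M(x_{f,v})$ for all $f$. As
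$x_{f\circ\pi(\omega),v}=x_{f,v}\cdot\omega$, left invariance shows that $w$ is
fixed.

As $x_{f,\pi(\omega)v}=\omega\cdot x_{f,v}$, the continuous function
$u\mapsto M(x_{f,u})$ is constant on the closed orbit. At a fixed vector $u$ its
value is $\ip fu$. This gives uniqueness.
\end{proof}

For a group, the second hypothesis follows from the first by
Theorem~\ref{thm:classical}, and we recover the Ryll-Nardzewski theorem for
bounded representations. For discrete quantum groups, we now show that both
hypotheses can be read off from the operator space $X$ alone.

\subsection{Completely reflexive spaces}

Let $X$ be an operator space, $N\subseteq\mc B(H)$ a von Neumann algebra, and
$\psi\in H$ a unit vector. Let $S$ be the union of the unit balls of
$A\otimes X^*$, over all finite-dimensional $*$-subalgebras $A\subseteq N'$. Let
$T$ be the union of the unit balls of $B\otimes X$, over all finite-dimensional
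$*$-subalgebras $B\subseteq N$. Define
\[ F_X\Big(\sum_ka_k\otimes f_k,\ \sum_lb_l\otimes v_l\Big)
=\sum_{k,l}\ip{f_k}{v_l}\,(a_kb_l\psi|\psi). \]
Then $|F_X(a,b)|\leq\|a\|\|b\|$. This is because the matrix pairing into
$A\otimes B$ is contractive, and multiplication $A\otimes B\to\mc B(H)$ is a
$*$-homomorphism.

\begin{definition}
We say that $X$ is \emph{completely reflexive} if $F_X$ is stable on $S\times T$
for all $N$ and $\psi$.
\end{definition}

The case $H=\mathbb C$ says exactly that $X$ is reflexive.

\begin{proposition}\label{prop:lp}
\begin{enumerate}
\item Complete reflexivity passes to duals, closed subspaces and quotients.
\item Column and row Hilbert spaces are completely reflexive.
\item Let $(X_0,X_1)$ be a compatible couple of operator spaces, with
$X_0\cap X_1$ dense in both. If $X_1$ is completely reflexive then so is
$(X_0,X_1)_\theta$, for $0<\theta<1$.
\item For any von Neumann algebra $\mc M$ and $1<p<\infty$, the space
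$L^p(\mc M)$, with its natural operator space structure, is completely reflexive.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For duals, exchange $N$ and $N'$. For a subspace $Y\subseteq X$, the
Arveson--Wittstock theorem shows that restriction maps the unit ball of
$A\otimes X^*$ onto that of $A\otimes Y^*$. Quotients follow by duality.

(2) Let $X$ be a column space with orthonormal basis $(e_k)$, so that $X^*$ is a
row space. If $a=\sum a_k\otimes e_k^*\in S$ and $b=\sum b_k\otimes e_k\in T$,
then $\sum a_ka_k^*\leq1$ and $\sum b_k^*b_k\leq1$. So
$F_X(a,b)=\sum_k(b_k\psi|a_k^*\psi)$ has the form (\ref{eq:factor}), with $Y$ a
Hilbert space. Row spaces follow from (1).

(3) Put $X=(X_0,X_1)_\theta$. By definition,
$B\otimes X=(B\otimes X_0,B\otimes X_1)_\theta$. As $X_1$ is reflexive,
$X^*=(X_0^*,X_1^*)_\theta$ completely isometrically; see
\cite[Section~2.7]{pisier}.

Take sequences $(a_i)$ in $S$ and $(b_j)$ in $T$. By \cite[Lemma~4.2.3]{bl}, after
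an arbitrarily small uniform perturbation we may suppose that $b_j=b_j(\theta)$,
where $b_j(\cdot)$ is bounded and continuous on the strip
$0\leq\operatorname{Re}z\leq1$ and analytic inside it. We may arrange that this
function takes values in a finite-dimensional subspace of
$B_j\otimes(X_0\cap X_1)$, and that it lies in the unit ball of $B_j\otimes X_k$
on the line $\operatorname{Re}z=k$, for $k=0,1$. Do the same for $a_i$, using the
dual couple. With $m$ the harmonic measure at $\theta$, for any $r>1$ we have
\[ F_X(a_i,b_j)=\sum_{k=0}^1\int_{\operatorname{Re}z=k}
r^{z-\theta}F_{X_k}(a_i(z),b_j(z))\,dm(z). \]
The term $k=0$ has modulus at most $r^{-\theta}$. On the line
$\operatorname{Re}z=1$, each $a_i(\cdot)$ and $b_j(\cdot)$ is a uniform limit of
simple functions with values in the same unit ball. So the term $k=1$ is stable,
by Lemma~\ref{lem:random}. Now let $r\to\infty$.

(4) We use the following facts from \cite[Chapter~7 and Section~9.5]{pisier} and
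\cite{px}. The space $OH$ is the midpoint of the interpolation scale between row
and column space, and $L^2(\mc M)$ is completely isometric to a space $OH$. For
$1<p<2$ we have $L^p(\mc M)=(L^1(\mc M),L^2(\mc M))_\theta$ for a suitable
$\theta$. For $p>2$, the space $L^p(\mc M)$ is the dual of
$L^{p'}(\mc M^{\mathrm{op}})$. Now apply (2), (3) and (1).
\end{proof}

\begin{theorem}\label{thm:os}
Let $\G$ be any discrete quantum group. Let $X$ be a completely reflexive operator
space, for example a closed subspace of a quotient of $L^p(\mc M)$ with
$1<p<\infty$. Let $\pi:L^1(\G)\to\mc{CB}(X)$ be a completely bounded unital
homomorphism. Then the closed orbit of each $v\in X$ contains exactly one fixed
vector $Pv$. The map $P$ is a bounded linear projection onto the fixed vectors,
and
\[ P\pi(\omega)=\pi(\omega)P=\omega(1)P\qquad(\omega\in L^1(\G)). \]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:fixed} and the formula $\ip f{Pv}=M(x_{f,v})$, it suffices to
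show that each coefficient $x=x_{f,v}$ lies in $\cwap(\G)$. Scale $f$ and $v$ so
that the maps $\omega\mapsto f\circ\pi(\omega)$ and $\omega\mapsto\pi(\omega)v$
are complete contractions.

Let $z$ be a central projection for which $D_z=zL^\infty(\G)$ is
finite-dimensional. Restricting the two maps to $D_z^*\subseteq L^1(\G)$ gives
contractions $a_z\in D_z\otimes X^*$ and $b_z\in D_z\otimes X$. As $\pi$ is a
homomorphism, the matrix pairing of $a_z$ with $b_{z'}$ is
$\Delta(x)(z\otimes z')$.

Fix a test and $\delta>0$. Choose such projections $z_i$ and $z'_j$ with
$\|z_i(s_i)\psi-\psi\|\leq\delta$ and $\|z'_j(t_j)\psi-\psi\|\leq\delta$. The maps
$d\mapsto p_is_i(d)$ and $d\mapsto q_jt_j(d)$ are $*$-homomorphisms. Applying them
to the first legs of $a_{z_i}$ and $b_{z'_j}$ gives $a_i\in S$ and $b_j\in T$. By
(P2),
\[ F_X(a_i,b_j)=\big(p_iq_j\,x(s_it_j)\,z_i(s_i)z'_j(t_j)\psi\,\big|\,\psi\big), \]
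which is within $2\delta\|x\|$ of $x_{ij}$. So $(x_{ij})$ is stable.
\end{proof}

\section{Compactifications}\label{sec:cmpts}

We now pass from operator systems to $C^*$-algebras. Put
$\mathsf M=C_0^u(\G)^{**}$. For $m,n\in\mathsf M^*$ choose bounded nets in
$M^u(\G)$ with $\omega_a\to m$ and $\nu_b\to n$ weak$^*$. The two Arens products
give maps $\Phi_1,\Phi_2:\mathsf M\to\mathsf M^{**}\vnten\mathsf M^{**}$, where
\[ \ip{\Phi_1(x)}{m\otimes n}=\lim_a\lim_b\ip{\omega_a\star\nu_b}{x},\qquad
\ip{\Phi_2(x)}{m\otimes n}=\lim_b\lim_a\ip{\omega_a\star\nu_b}{x}. \]
They are unital complete contractions, \cite[Section~3]{daws}, and so are
completely positive. An element $x\in C_b^u(\G)$ lies in $\wap(\G)$ exactly when
$\Phi_1(x)=\Phi_2(x)$, and we then write $\Phi(x)$ for the common value.

\begin{definition}
An invariant unital $C^*$-subalgebra $A\subseteq C_b^u(\G)$ is
\emph{semitopological} if $A\subseteq\wap(\G)$ and $\Phi$ is multiplicative on
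$A$.
\end{definition}

The slices of $\Phi(a)$ are weak limits of translates of $a$, so they lie in $A$.
Thus $\Phi$ is a unital $*$-homomorphism $A\to A^{**}\vnten A^{**}$ which makes
$A^*$ a dual Banach algebra. This is the model of a compact semitopological
quantum semigroup used in \cite{dd,daws}. See \cite{fkv} for why multiplicativity
should be imposed explicitly. Both $\mc E(\G)$ and the classical $\wap(G)$ are
semitopological, \cite[Sections~3.1 and~3.8]{dd}.

\begin{definition}
Let $\mc W(\G)$ be the $C^*$-algebra generated by all semitopological subalgebras
which are contained in $\cwap(\G)$.
\end{definition}

\begin{theorem}\label{thm:cmpt}
For every locally compact quantum group, $\mc W(\G)$ is semitopological and
contains $\mc E(\G)$. A morphism $\G\to\HH$ maps $\mc W(\HH)$ into $\mc W(\G)$.
For a locally compact group, $\mc W(G)=\wap(G)$.
\end{theorem}
\begin{proof}
Write $\mc W=\mc W(\G)$. Each generating subalgebra lies in the multiplicative
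domains of $\Phi_1$ and $\Phi_2$. So these maps are $*$-homomorphisms on $\mc W$.
By looking at generators, we see that they agree on $\mc W$ and map it into
$\mc W^{**}\vnten\mc W^{**}$. For $x\in\mc W$ and $\omega\in M^u(\G)$, the slices
$x\cdot\omega$ and $\omega\cdot x$ of $\Phi(x)$ therefore lie in
$\mc W^{**}\cap C_b^u(\G)=\mc W$. Hence $\mc W$ is semitopological.

The normal extension $\tilde\theta$ of a morphism is the adjoint of a homomorphism
of convolution algebras. So
$\Phi_k\tilde\theta=(\tilde\theta^{**}\otimes\tilde\theta^{**})\Phi_k$ for
$k=1,2$, and $\theta$ maps semitopological subalgebras to semitopological
subalgebras. The remaining claims follow from Proposition~\ref{prop:basic} and
Theorem~\ref{thm:classical}.
\end{proof}

\section{Decompositions}\label{sec:decomp}

We do not claim that $\mc W(\G)\subseteq\cwap(\G)$, so the mean has still to be
extended to $\mc W(\G)$. We do this by showing that the mean sees only the Bohr
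compactification. The next result is in the spirit of the quantum Ellis theorem of
Das and Mrozinski, \cite{dm}.

\begin{proposition}\label{prop:pw}
Let $\G$ be a Kac algebra, and let $A$ be a semitopological subalgebra with a
tracial invariant mean $M$. Then $A\cap\AP(\G)$ is dense in $A$ for the seminorm
$\|a\|_2=M(a^*a)^{1/2}$.
\end{proposition}
\begin{proof}
Let $(\pi,L,\Omega)$ be the GNS triple of $M$, and put $N=\pi(A)''$. We also write
$M$ for the faithful normal trace on $N$, and we keep the symbols $\pi$ and $\Phi$
for their normal extensions to $A^{**}$. By separate weak$^*$-continuity,
\[ (\id\otimes M)\Phi(a)=M(a)1=(M\otimes\id)\Phi(a)\qquad(a\in A). \]

Represent $A^{**}$ on a Hilbert space $K$, and consider the representation
$(\id\otimes\pi)\Phi$ of $A$ on $K\otimes L$. For $\xi\in K$ and $y\in N'$, its
vector functional at $\xi\otimes y\Omega$ is at most $\|\xi\|^2\|y\|^2M$. Such
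vectors are total, so the representation is contained in a multiple of $\pi$.
Hence there is a normal unital $*$-homomorphism
\[ \beta:N\to A^{**}\vnten N,\qquad\beta\pi=(\id\otimes\pi)\Phi. \]
Put $\Delta_N=(\pi\otimes\id)\beta$. Associativity of $A^*$ gives the first of the
identities
\begin{equation}\label{eq:coact}
(\Phi\otimes\id)\beta=(\id\otimes\beta)\beta,\qquad
(\beta\otimes\id)\Delta_N=(\id\otimes\Delta_N)\beta,
\end{equation}
and applying $\pi$ to its middle leg gives the second. It follows that $\Delta_N$
is a coproduct on $N$, with the faithful two-sided invariant state $M$. So
$(N,\Delta_N)$ is a compact quantum group in the von Neumann algebraic sense. By
\cite{kvvn,woro}, the entries of its finite-dimensional unitary corepresentations
$u\in N\otimes\mathbb M_n$ span a $\|\cdot\|_2$-dense subspace. It remains to lift
each such $u$ to $A\cap\AP(\G)$.

Put $w=(\beta\otimes\id)(u)\,u_{23}^*\in A^{**}\vnten N\otimes\mathbb M_n$. The
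second identity in (\ref{eq:coact}) gives
$(\id\otimes\Delta_N\otimes\id)(w)=w_{124}$. Applying $M$ to the third leg shows
that $w=v_{13}$, where $v=(\id\otimes M\otimes\id)(w)$. Thus $v$ is unitary, and
\begin{equation}\label{eq:lift}
(\beta\otimes\id)(u)=v_{13}u_{23},\qquad
v_{ik}=\sum_j(\id\otimes M)\big(\beta(u_{ij})(1\otimes u_{kj}^*)\big).
\end{equation}
For $y,y'\in N$, the Cauchy--Schwarz inequality gives
$\|(\id\otimes M)(\beta(y)(1\otimes y'))\|\leq\|y\|_2\|y'\|_2$. When $y=\pi(a)$
this element is a slice of $\Phi(a)$, and so lies in $A$. By density, every
$v_{ik}$ lies in $A$.

Applying $\pi$ to the first leg in (\ref{eq:lift}) gives $(\pi\otimes\id)(v)=u$.
The first identity in (\ref{eq:coact}) gives $(\Phi\otimes\id)(v)=v_{13}v_{23}$,
so $v$ is a unitary corepresentation of $\G$. As $\G$ is Kac, the matrix
$(v_{ij}^*)=(R(v_{ji}))$ is unitary. Hence $v_{ij}\in\AP(\G)$.
\end{proof}

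\begin{theorem}\label{thm:decomp}
Let $\G$ be a Kac algebra with $L^\infty(\G)$ finite.
\begin{enumerate}
\item The algebra $\mc W(\G)$ has a unique invariant mean $M$. It is a trace, and
so $\mc W_0(\G)=\{x\in\mc W(\G):M(x^*x)=0\}$ is a closed two-sided ideal.
\item The GNS space of $M$ is $L^2(\G^\sap)$, and the GNS representation $\pi$
satisfies
\[ C(\G^\sap)\subseteq\pi(\mc W(\G))\cong\mc W(\G)/\mc W_0(\G),\qquad
\pi(\mc W(\G))''=L^\infty(\G^\sap). \]
\item If $\G^\sap$ is coamenable, then $\mc W(\G)=\AP(\G)\oplus\mc W_0(\G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $E$ be the state on $C_b^u(\G)$ given by Remark~\ref{rem:trace}. Fix a
normal tracial state $\tau$ on $L^\infty(\G)$ and a projection
$e\in L^\infty(\G)$. Put $\omega=\tau(e\,\cdot\,)$, so that $0\leq\omega\leq\tau$.
Convolutions of traces are traces, so
\[ \rho(x)=E(x)+E(x\cdot\tau)+E(\tau\cdot x) \]
is a bounded trace on $C_b^u(\G)$. Let $C$ be the closure of $\AP(\G)$ in
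$C_b^u(\G)$ for the seminorm $\rho(x^*x)^{1/2}$. As $\rho$ is a trace, $C$ is a
$C^*$-algebra.

Let $A\subseteq\cwap(\G)$ be semitopological. Then $E$ is a tracial invariant mean
on $A$, and $\rho=3E$ on $A$. Proposition~\ref{prop:pw} gives $A\subseteq C$.
Therefore $\mc W(\G)\subseteq C$.

The positive functionals $E$, $x\mapsto E(x\cdot\omega)$ and
$x\mapsto E(\omega\cdot x)$ are dominated by $\rho$, so they are continuous for
the seminorm. The identities
\[ E(x\cdot\omega)=\omega(1)E(x)=E(\omega\cdot x) \]
hold on $\AP(\G)\subseteq\cwap(\G)$. Hence they hold on $C$, and so on
$\mc W(\G)$. Such $\omega$ span a dense subspace of $L^1(\G)$. By
Lemma~\ref{lem:unique}, the restriction $M$ of $E$ is the unique invariant mean on
$\mc W(\G)$.

(2) On $\AP(\G)$ the mean is the Haar state. As $\mc W(\G)\subseteq C$ and
$E\leq\rho$, the algebra $\AP(\G)$ is dense in the GNS space. As $M$ is a trace,
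it follows that $\pi(\AP(\G))''=\pi(\mc W(\G))''$ and that $\ker\pi=\mc W_0(\G)$.

(3) Put $\K=\G^\sap$. By coamenability, $\pi:\AP(\G)\to C(\K)$ is an isomorphism,
and $L^1(\K)$ has a bounded approximate identity $(m_a)$; see \cite{bmt,bt}. It
suffices to show that $\pi(x)\in C(\K)$ for each $x\in\mc W(\G)$.

The coproduct $\Delta_N$ built from $A=\mc W(\G)$ in Proposition~\ref{prop:pw} is
that of $\K$, because the two agree on $\pi(\AP(\G))$. Put
$x_a=(\id\otimes m_a\pi)\Phi(x)\in\mc W(\G)$. Then
\[ \pi(x_a)=(\id\otimes m_a)\Delta_N(\pi(x)). \]
These elements converge weak$^*$ to $\pi(x)$. They lie in $C(\K)$, as one sees by
approximating $m_a$ by functionals supported on finitely many irreducible
corepresentations. As $x\in\wap(\G)$, the net $(x_a)$ has a weak cluster point
$x'$. Then $\pi(x)=\pi(x')$, and $\pi(x')\in C(\K)$ because $C(\K)$ is closed in
the weak topology of the Banach space $L^\infty(\K)$.
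\end{proof}

For a group, (3) is the classical splitting of $\wap(G)$. Some condition on
$\G^\sap$ is needed in (3), as it is already needed for $\mc E(\G)$; see
\cite[Section~8.1]{dd}.

\section{Examples}\label{sec:examples}

\subsection{Beyond the Eberlein algebra}

Let $\G=\Gamma*\mathbb Z$, where $\Gamma$ is any discrete quantum group. There are
morphisms $\mathbb Z\to\G\to\mathbb Z$ whose composition is the identity. By
Rudin's theorem, \cite{rudin}, there is
$f\in\wap(\mathbb Z)\setminus\mc E(\mathbb Z)$. Its pull-back lies in
$\cwap(\G)\cap\mc W(\G)$. It is not a norm limit of coefficients of unitary
corepresentations, as otherwise restriction would give $f\in\mc E(\mathbb Z)$.

For any discrete $\G$, Runde's completely almost periodic elements, \cite{runde2},
are those $x$ with $\Delta(x)\in L^\infty(\G)\otimes L^\infty(\G)$. They lie in
$\cwap(\G)$. Indeed, by (P2) their arrays are uniform limits of finite sums of
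arrays $(q_jb(t_j)\psi|p_ia^*(s_i)\psi)$. So these elements also have a unique
invariant mean.

\subsection{Product states are not enough}

The role of our last example is to show that $\cwap(\G)$ cannot be replaced by
$\wap(\G)$ in Theorem~\ref{thm:mean}. The mechanism, that cancellation is unlikely
in a product state, is familiar from the work of Brannan and Collins, \cite{bc}.

Let $\G$ be dual to the free product, as compact quantum groups, of two copies of
the alternating group $A_5$. By \cite{wang}, the blocks of $L^\infty(\G)$ are
indexed by the words $w=\alpha_1\cdots\alpha_n$ in non-trivial irreducible
representations, taken alternately from the two copies. Here
$H_w=H_{\alpha_1}\otimes\cdots\otimes H_{\alpha_n}$ has dimension at least $3^n$.
Let $x$ be the central projection with $x(w)=1$ if $w$ begins in the first copy,
and $x(w)=0$ otherwise.

Let $w$ have length $n\geq1$. By the fusion rules, every component of
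$w\otimes w'$ begins in the same copy as $w$, with one possible exception. If
$w'=\overline ww''$, then $w''$ occurs once, on the range of $e_w\otimes1$. Here
$e_w$ is the projection onto the invariant vector of
$H_w\otimes H_{\overline w}$. This vector is maximally entangled, so
$(\omega\otimes\id)(e_w)\leq3^{-n}$ for every state $\omega$ on $\mc B(H_w)$.
Hence
\[ \|x\cdot\omega-x(w)1\|\leq3^{-n}. \]
It follows that $\omega\mapsto x\cdot\omega$ is a norm limit of finite-rank
operators on $L^1(\G)$, so $x\in\wap(\G)$. The value at $x$ of a left invariant
mean on $\wap(\G)$ would be within $1/3$ of both $0$ and $1$, which is impossible.

\begin{thebibliography}{99}

\bibitem{bmt} E. B\'edos, G. J. Murphy, L. Tuset, Co-amenability of compact
quantum groups, \emph{J. Geom. Phys.} 40 (2001).

\bibitem{bt} E. B\'edos, L. Tuset, Amenability and co-amenability for locally
compact quantum groups, \emph{Internat. J. Math.} 14 (2003).

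\bibitem{bk} I. Ben Yaacov, H. J. Keisler, Randomizations of models as metric
structures, \emph{Confluentes Math.} 1 (2009).

\bibitem{bl} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation spaces}, Springer,
1976.

\bibitem{bjm} J. F. Berglund, H. D. Junghenn, P. Milnes, \emph{Analysis on
semigroups}, Wiley, 1989.

\bibitem{bc} M. Brannan, B. Collins, Highly entangled, non-random subspaces of
tensor products from quantum groups, \emph{Comm. Math. Phys.} 358 (2018).

\bibitem{dd} B. Das, M. Daws, Quantum Eberlein compactifications and invariant
means, \emph{Indiana Univ. Math. J.} 65 (2016); arXiv:1406.1109.

\bibitem{dm} B. Das, C. Mrozinski, On a quantum version of Ellis joint continuity
theorem, arXiv:1502.02469.

\bibitem{dfjp} W. J. Davis, T. Figiel, W. B. Johnson, A. Pe{\l}czy\'nski,
Factoring weakly compact operators, \emph{J. Funct. Anal.} 17 (1974).

\bibitem{daws} M. Daws, Non-commutative separate continuity and weakly almost
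periodicity for Hopf von Neumann algebras, \emph{J. Funct. Anal.} 269 (2015);
arXiv:1409.7302.

\bibitem{dsv} M. Daws, A. Skalski, A. Viselter, Around Property (T) for quantum
groups, \emph{Comm. Math. Phys.} 353 (2017).

\bibitem{dfy} K. De Commer, A. Freslon, M. Yamashita, CCAP for universal discrete
quantum groups, \emph{Comm. Math. Phys.} 331 (2014).

\bibitem{er} E. G. Effros, Z.-J. Ruan, \emph{Operator spaces}, Oxford University
Press, 2000.

\bibitem{fvk} R. Faal, H. R. Ebrahimi Vishki, A. A. Khosravi, Invariant mean on
weakly almost periodic functionals over a Hopf-von Neumann algebra,
arXiv:2611.00431.

\bibitem{fkv} R. Faal, A. A. Khosravi, H. R. Ebrahimi Vishki, Noncommutative weak
almost periodicity and left uniform continuity over locally compact quantum
groups, arXiv:2611.07168.

\bibitem{groth} A. Grothendieck, Crit\`eres de compacit\'e dans les espaces
fonctionnels g\'en\'eraux, \emph{Amer. J. Math.} 74 (1952).

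\bibitem{izumi} M. Izumi, Non-commutative Poisson boundaries and compact quantum
group actions, \emph{Adv. Math.} 169 (2002).

\bibitem{km} J.-L. Krivine, B. Maurey, Espaces de Banach stables, \emph{Israel J.
Math.} 39 (1981).

\bibitem{ku} J. Kustermans, Locally compact quantum groups in the universal
setting, \emph{Internat. J. Math.} 12 (2001).

\bibitem{kv} J. Kustermans, S. Vaes, Locally compact quantum groups, \emph{Ann.
Sci. \'Ecole Norm. Sup.} 33 (2000).

\bibitem{kvvn} J. Kustermans, S. Vaes, Locally compact quantum groups in the von
Neumann algebraic setting, \emph{Math. Scand.} 92 (2003).

\bibitem{kuz} Y. Kuznetsova, Invariant means on subspaces of quantum weakly almost
periodic functionals, arXiv:2206.12591.

\bibitem{mrw} R. Meyer, S. Roy, S. L. Woronowicz, Homomorphisms of quantum groups,
\emph{M\"unster J. Math.} 5 (2012).

\bibitem{nt} S. Neshveyev, L. Tuset, \emph{Compact quantum groups and their
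representation categories}, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{pisier} G. Pisier, \emph{Introduction to operator space theory},
Cambridge University Press, 2003.

\bibitem{px} G. Pisier, Q. Xu, Non-commutative $L^p$-spaces, in \emph{Handbook of
the geometry of Banach spaces}, Vol.~2, North-Holland, 2003.

\bibitem{pw} P. Podle\'s, S. L. Woronowicz, Quantum deformation of Lorentz group,
\emph{Comm. Math. Phys.} 130 (1990).

\bibitem{rudin} W. Rudin, Weak almost periodic functions and Fourier-Stieltjes
transforms, \emph{Duke Math. J.} 26 (1959).

\bibitem{runde} V. Runde, Uniform continuity over locally compact quantum groups,
\emph{J. London Math. Soc.} 80 (2009).

\bibitem{runde2} V. Runde, Completely almost periodic functionals, \emph{Arch.
Math. (Basel)} 97 (2011).

\bibitem{rn} C. Ryll-Nardzewski, On fixed points of semigroups of endomorphisms of
linear spaces, in \emph{Proc. Fifth Berkeley Sympos. Math. Statist. Probab.},
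Vol.~II, 1967.

\bibitem{soltan} P. M. So{\l}tan, Quantum Bohr compactification, \emph{Illinois J.
Math.} 49 (2005).

\bibitem{wang} S. Wang, Free products of compact quantum groups, \emph{Comm. Math.
Phys.} 167 (1995).

\bibitem{woro} S. L. Woronowicz, Compact quantum groups, in \emph{Sym\'etries
quantiques (Les Houches, 1995)}, North-Holland, 1998.

\end{thebibliography}

\end{document}
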